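\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Which Conformal Field Theories are large $N$ limits of
Calogero--Moser models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadoni, Carta and Klemm matched the large $N$ partition functions of the
trapped Calogero--Moser models with Virasoro characters of central charge
$c>1$. We solve the corresponding problem for operators. In their units,
observables of bounded degree in the $B_N$, $C_N$ and $D_N$ models, or in
Calogero's model with its centre of mass, close into a unitary Virasoro
algebra as $N\to\infty$ if and only if $c\ge1$, $h\ge(c-1)/24$ and the pair
coupling $k$ satisfies $Nk\to\infty$. The generators are explicit and the
form of their limit is unique. For the $A$ series no such generators exist,
for any $c$, $h$ or coupling. We give the classification for every
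normalization of the Hamiltonian.
\end{abstract}
\maketitle

Calogero's system of $N$ particles on a line \cite{cal}, like its extensions
to other root systems \cite{op}, has the spectrum of a set of free
oscillators. When $N$ grows these oscillators resemble the modes of a chiral
Conformal Field Theory (CFT), a fact that matters for quantum Hall edges and
matrix models. Cadoni, Carta and Klemm \cite{cck} compared partition
functions. They identified the limit of the $A$ series with a Virasoro vacuum
module with $c>1$, and the limit of the $B$, $C$, $D$ series with a Verma
module with $c>1$ and $h>0$, independently of the couplings. The characters
involved do not depend on $c$ and $h$ in these ranges, and the comparison
does not produce Virasoro generators. In this letter we determine exactly
which representations are generated by the observables of the particles.

With unit frequency, the Calogero--Moser (CM) Hamiltonian is
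\begin{equation}
H=\frac12\sum_{i=1}^N(p_i^2+q_i^2)
+\frac12\sum_{\alpha\in R_+}\frac{|\alpha|^2k_\alpha(k_\alpha-1)}{(\alpha,q)^2}.
\end{equation}
Its ground state is $\prod_\alpha|(\alpha,q)|^{k_\alpha}e^{-q^2/2}$, with
energy $E_0$. We take $k_\alpha\ge0$, which covers all stable couplings. The
roots $e_i\pm e_j$ carry the coupling $k$ and the roots $e_i$ carry $k_0$. We
keep $k_0$ fixed and let $k$ depend on $N$ in any way.

When only the roots $e_i-e_j$ occur we put $r=1$ and $k_0=0$. This model is
called $gl_N$ if the centre of mass is kept, and $A_{N-1}$ if it is removed,
as in Ref.~\cite{cck}. For $B_N$ we put $r=2$. The systems $C_N$ and $BC_N$
give the same Hamiltonians as $B_N$, and $D_N$ has $r=2$, $k_0=0$.

We use the standard oscillator description \cite{dunkl,osc}. The states of
finite energy are the polynomials $F(x_1,\dots,x_N)$ invariant under the Weyl
group $W$. Creation operators act as $x_i$, and annihilation operators as the
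Dunkl operators
\begin{equation}\label{e:dunkl}
D_i=\partial_i+\sum_{\alpha\in R_+}
\frac{k_\alpha\alpha_i}{(\alpha,x)}(1-\sigma_\alpha),
\end{equation}
where $\sigma_\alpha$ is the reflection in $\alpha$. The scalar product is
$\langle F,G\rangle=(\bar F(D)G)(0)$, and $H-E_0$ measures the degree. The
invariants are generated by $s_b=\sum_ix_i^{rb}$. The additional invariant
$x_1\cdots x_N$ of $D_N$ lies above any fixed energy when $N$ is large. The
states of degree $rj$ form the \emph{level} $j$, with projector $P_j$.

An \emph{observable of degree at most $d$} is a $W$-invariant polynomial of
degree at most $d$ in the $x_i$ and $D_i$. For $A_{N-1}$, states and
observables involve only the differences $x_i-x_j$ and $D_i-D_j$. The
observables include $H$ and all symmetric polynomials in the positions, and
they are closed under products and adjoints.

We say that a series of models has a \emph{conformal limit} with real data
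$(\ell,c,h)$, $\ell>0$, if there are observables $L_m=L_m^{(N)}$,
$m\in\mathbb Z$, of degrees at most $d_m$ independent of $N$, such that
\begin{gather}
L_0=\frac{H-E_0}{r\ell}+h,\nonumber\\
L_m^\dagger=L_{-m},\qquad [L_0,L_m]=-mL_m,\label{e:def}
\end{gather}
and, for all $m,n,j$, as $N\to\infty$,
\begin{multline}\label{e:vir}
\Big\|\Big([L_m,L_n]-(m-n)L_{m+n}\\
-\frac c{12}(m^3-m)\delta_{m+n,0}\Big)P_j\Big\|\to0 .
\end{multline}
The coefficients of $L_m$ may depend on $N$ arbitrarily, and no convergence
is assumed. The number $\ell$ fixes the unit of energy, and Ref.~\cite{cck}
has $\ell=1$. We will prove three statements.

\medskip\noindent
(I) \emph{The $A_{N-1}$ models have no conformal limit, whatever the
couplings and the data $(\ell,c,h)$.}

\medskip\noindent
(II) \emph{The $gl_N$, $B_N$, $C_N$, $BC_N$ and $D_N$ models have a conformal
limit with data $(\ell,c,h)$ if and only if $\ell$ is an integer and}
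\begin{equation}\label{e:main}
Nk\to\infty,\qquad c\ge\ell,\qquad h\ge\frac1{24}\Big(c-\frac1\ell\Big).
\end{equation}
\emph{The generators can then be chosen so that the norm in (\ref{e:vir}) is
$O(1/N+1/(Nk))$. For every choice, they converge along a subsequence to
operators of the form (\ref{e:fair}) below, up to phases of the oscillators.}

\medskip\noindent
(III) \emph{For bounded $k$, nothing is gained by letting $c$ depend on $N$
at fixed $\ell$ and $h$. In (II), $c$ must remain bounded and its limit
points must obey (\ref{e:main}). For $A_{N-1}$, even the relation
$[L_1,L_{-1}]=2L_0$ alone cannot hold in the limit.}
\medskip

Earlier work exhibits particular generators. Bergshoeff and Vasiliev
\cite{bv} built a centreless Virasoro algebra from the Calogero oscillators,
using inverse powers for part of the generators. The algebra of observables
was studied further in Refs.~\cite{il}. For the Sutherland model, a $c=1$
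theory appears in the thermodynamic limit \cite{ky}, and Virasoro algebras
with $c\le1$ govern the wave functions \cite{amos}. The closest results are
those of Hu, Li, Ye and Zhou \cite{hlyz}, who proved the conjecture of Dorey,
Tong and Turner \cite{dtt} that the Chern--Simons matrix model has a current
algebra as its large $N$ limit. They also obtained the Sugawara generator
$L_1$ as a limit of observables. Their Abelian case is the $gl_N$ model at
integer coupling, and the existence part of (II) extends that case to the
other root systems and to all couplings with $Nk\to\infty$. To our knowledge
the converse in (II) and the statements (I) and (III) are new. A related
failure of local conformal invariance, for fields in (A)dS$_2$ whose lowest
modes are missing, is noted in Ref.~\cite{clp}.

We begin on the CM side and show that the states form a Fock space in the
limit. The computation is a rescaled version of the Dunkl operator at
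infinity of Sergeev and Veselov \cite{sv}. Summing the geometric series in
(\ref{e:dunkl}) gives, for $n\ge1$,
\begin{gather}
D_ix_i^n=w_nx_i^{n-1}+rk\sum_{1\le b\le(n-1)/r}x_i^{n-1-rb}s_b,\nonumber\\
w_n=n+2k_0\chi_n+rk\,(N-\lceil n/r\rceil),
\end{gather}
where $\chi_n$ is $1$ for odd $n$ and $0$ for even $n$. Put
\begin{gather}
t=1+rNk,\qquad \epsilon=(Nt)^{-1/2},\nonumber\\
y=t^{-1/2}x_i,\qquad u_b=N^{-1/2}t^{(1-rb)/2}s_b .
\end{gather}
The Leibniz rule holds for $D_i$ when one factor is invariant. For a
polynomial $F$ in the $u_b$ we therefore have
\begin{multline}\label{e:step}
t^{-1/2}D_i(y^nF)=\frac{w_n}t\,y^{n-1}F
+\epsilon\sum_{b\ge1}rb\,y^{n+rb-1}\frac{\partial F}{\partial u_b}\\
+\epsilon\,\frac{rNk}t\sum_{1\le b\le(n-1)/r}y^{n-1-rb}u_bF ,
\end{multline}
with the first term omitted if $n=0$. The average $N^{-1}\sum_i$ sends $y^0$
to $1$ and $y^{rb}$ to $\epsilon u_b$, and
$$
u_m^\dagger=\epsilon^{-1}N^{-1}\sum_i(t^{-1/2}D_i)^{rm}.
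$$
When this acts on $F$, the first factor supplies one power of $\epsilon$. To
avoid a second power, all other factors must act through the first term of
(\ref{e:step}) and must end at $y^0$. Hence on each level, uniformly in
$k\ge0$,
\begin{equation}\label{e:adj}
u_m^\dagger=rm\prod_{n=1}^{rm-1}\frac{w_n}t\;
\frac{\partial}{\partial u_m}+O(\epsilon).
\end{equation}

Pass to a subsequence on which $1/t\to\theta\in[0,1]$. The value $\theta=0$
corresponds to $Nk\to\infty$. Then $w_n/t\to\eta_n>0$ and
$u_m^\dagger\to\nu_m\,\partial/\partial u_m$, where
\begin{equation}\label{e:nu}
\eta_n=1-\theta+\theta(n+2k_0\chi_n),\quad
\nu_m=rm\prod_{n=1}^{rm-1}\eta_n .
\end{equation}
For $m\ge1$ define
$$
a_{-m}=\sqrt{m/\nu_m}\;u_m,\qquad
a_m=\sqrt{m\nu_m}\;\partial/\partial u_m ,
$$
and put $a_0=0$, so that $[a_m,a_n]=m\delta_{m+n,0}$. For large $N$ the
monomials $u_\lambda=u_{\lambda_1}u_{\lambda_2}\cdots$, with $\lambda$ a
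partition of $j$, form a basis of level $j$. By (\ref{e:adj}) their Gram
matrix tends to that of the Fock space with $a_m^\dagger=a_{-m}$. (For
bounded $Nk$, compare the Gaussian fluctuations found in Ref.~\cite{nt}.) We
say that operators converge if their matrices in these bases converge on each
level. Products, adjoints and norms on each level then converge as well.

For $A_{N-1}$ we replace $x_i$ by $x_i-N^{-1}s_1$ in $u_m$, $m\ge2$. This
gives generators of the translation invariant states,
$$
\tilde u_m=\sum_{j=0}^{m-1}\binom mj(-\epsilon u_1)^ju_{m-j}
+\epsilon^{m-1}(-u_1)^m .
$$
Since $\tilde u_m=u_m+O(\epsilon)$, the limit is the same Fock space with
$a_{\pm1}$ removed.

We turn to the CFT side. The Sugawara operators
$S_m=\frac12\sum_n:\!a_{m-n}a_n\!:$ obey the Virasoro relations with central
charge $1$, and $[S_m,a_n]=-na_{m+n}$. For real $\mu,\kappa$ and a positive
integer $\ell$ put
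\begin{gather}
L_m=\frac1\ell\big[S_{\ell m}+(\mu+i\kappa\ell m)a_{\ell m}\big]
\quad(m\ne0),\nonumber\\
L_0=S_0/\ell+h.\label{e:fair}
\end{gather}
For $\ell=1$ this is the Chodos--Thorn--Fairlie representation \cite{ct}.
General $\ell$ is its usual restriction to the modes divisible by $\ell$
\cite{bhs}. One finds $[L_m,L_n]=(m-n)L_{m+n}$ for $m+n\neq0$, and
$$
[L_m,L_{-m}]=\frac{2m}\ell S_0+\frac{\ell(1+12\kappa^2)}{12}m^3
+\frac m\ell\Big(\mu^2-\frac1{12}\Big).
$$
These are the Virasoro relations with
\begin{equation}\label{e:ch}
c=\ell(1+12\kappa^2),\qquad
h=\frac{\mu^2}{2\ell}+\frac1{24}\Big(c-\frac1\ell\Big).
\end{equation}
As $\mu$ and $\kappa$ vary, $(c,h)$ fills exactly the region in
(\ref{e:main}).

The existence part of (II) follows. Let $Nk\to\infty$, so that $\nu_m=rm$ and
$a_{-m}=u_m/\sqrt r$. For $m\ge1$ define
\begin{multline}\label{e:gen}
M_{-m}=\frac1{r\,t^{rm/2}}\sum_{i=1}^Nx_i^{rm+1}D_i
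+\frac1{2r}\sum_{n=1}^{m-1}u_nu_{m-n}\\
+\frac{\mu-i\kappa m}{\sqrt r}\,u_m ,
\end{multline}
and take $L_{-m}^{(N)}=M_{-\ell m}/\ell$ and
$L_m^{(N)}=(L_{-m}^{(N)})^\dagger$. These have degree at most $r\ell m+2$. On
invariants the first term of (\ref{e:gen}) is the derivation
$u_n\mapsto nu_{n+m}$, which is $\sum_{n\ge1}a_{-n-m}a_n$. The matrix of
$L_{-m}^{(N)}$ is therefore exactly that of (\ref{e:fair}). Both $w_n/t-1$
and $\epsilon$ are $O(1/N+1/t)$. The Gram matrices, and with them the
adjoints, converge at this rate, which gives (\ref{e:vir}) with the stated
error.

Now suppose that any one of the series has a conformal limit. If $\ell$ were
not an integer, $L_{\pm1}$ would vanish on each fixed level for large $N$,
contradicting (\ref{e:vir}). So $\ell$ is an integer and $L_m$ lowers the
level by $\ell m$. For $m\ge1$ we have
$\|L_mP_j\|=\|L_{-m}P_{j-\ell m}\|$, which is zero if $j<\ell m$. Thus
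(\ref{e:vir}) gives
\begin{multline}\label{e:rec}
\|L_{-m}P_j\|^2\le\|L_{-m}P_{j-\ell m}\|^2\\
+\Big|2m\Big(\frac j\ell+h\Big)+\frac c{12}(m^3-m)\Big|+o(1).
\end{multline}
Iterating, we obtain the familiar linear energy bound \cite{gw},
\begin{equation}\label{e:lin}
\limsup_{N\to\infty}\|L_{\pm m}P_j\|\le C_m(j+1).
\end{equation}
By a diagonal argument all the generators converge along a further
subsequence. Their limits, again written $L_m$, form a unitary Virasoro
representation on the Fock space and obey (\ref{e:lin}).

The central step is to show that \emph{each limit $L_m$ is at most quadratic
in the oscillators}. Filter the algebra generated by the $x_i$, the $D_i$ and
$W$ by the number of factors $D_i$. An invariant polynomial $F(x)$ commutes
with the $x_i$ and with $W$, and $[D_i,F]=\partial_iF$. Commutation with $F$
therefore lowers the filtration by one. Consequently all $(d_m+1)$-fold
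commutators of $L_m^{(N)}$ with the $u_b$ (or the $\tilde u_b$) vanish, and
the same holds in the limit.

Like every homogeneous operator on the Fock space, $L_m$ has a unique normal
ordered expansion
$$
L_m=\sum_{\lambda,\lambda'}C_{\lambda\lambda'}\,
a_{-\lambda_1}a_{-\lambda_2}\cdots a_{\lambda'_1}a_{\lambda'_2}\cdots .
$$
We have just shown that $\lambda'$ has at most $d_m$ parts in each nonzero
term. Applying this to $L_{-m}=L_m^\dagger$ shows that $\lambda$ has at most
$d_{-m}$ parts. Let $\psi$ be a normalized coherent state,
$a_n\psi=z_n\psi$ for $n\ge1$, with finitely many nonzero $z_n$. Then
$\langle\psi,L_m\psi\rangle=\sum C_{\lambda\lambda'}\bar z_\lambda
z_{\lambda'}$ is a polynomial in $z$ and $\bar z$. By (\ref{e:lin}) and the
Schwarz inequality,
\begin{align}
|\langle\psi,L_m\psi\rangle|&\le C_m\sum_j(j+1)\|P_{j-\ell m}\psi\|\,
\|P_j\psi\|\nonumber\\
&\le C_m'\langle\psi,(1+S_0)\psi\rangle\nonumber\\
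&=C_m'\Big(1+\sum_n|z_n|^2\Big).\label{e:coh}
\end{align}
A polynomial with this growth has degree at most two. Every coefficient
$C_{\lambda\lambda'}$ appears for some finite set of modes, so the claim
follows.

Let $V$ be the span of the oscillators and the constants, taken modulo the
constants. Since the $L_m$ are at most quadratic, they act on $V$ by
commutators, and they do so with zero central charge. The vector $a_{-n}$ has
$L_0$-weight $\xi=n/\ell$. Thus $V$ splits into submodules $V_\rho$, spanned
by the $a_{-n}$ with $n\equiv\rho$ mod $\ell$. Their weight spaces have
dimension at most one, and the weight $0$ does not occur.

We need the following classification theorem \cite{witt}. A nontrivial simple
module of the centreless Virasoro algebra that is a sum of $L_0$-weight spaces
of dimension at most one has a basis $e_\xi$ with
\begin{equation}\label{e:dens}
L_{-m}e_\xi=(\xi+\gamma m)\,e_{\xi+m}
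\end{equation}
for some complex $\gamma$. Here $\xi$ runs through a full coset of
$\mathbb Z$, except that $\xi=0$ may be omitted, in which case $e_0$ is read
as zero.

Take a weight vector in $V_\rho$, form the submodule it generates, and divide
by the sum of the submodules of the latter that lack its weight. The result is
simple and nontrivial. By the theorem, $V_\rho$ must contain \emph{every}
nonzero weight in its coset.

For $A_{N-1}$ the module $V_1$ contains the weight $1+1/\ell$. It lacks the
weight $1/\ell$, because $a_{-1}$ has been removed. This contradiction proves
(I).

For the other models, the simple subquotient already has all the weights of
$V_\rho$, so $V_\rho$ itself has the form (\ref{e:dens}). Unitarity fixes
$\gamma$. Consider the Hermitian form $(v,v')=[v^\dagger,v']$ on $V$, for
which $(a_{-n},a_{-n})=n$. By the Jacobi identity, the actions of $L_m$ and
$L_{-m}$ are adjoint for this form. Let $v$ have weight $\xi$, let
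$v'=[L_{-m},v]$, and write $[L_m,v']=g_m(\xi)v$. Then
\begin{equation}\label{e:g}
(v',v')=g_m(\xi)\,(v,v).
\end{equation}
So $g_m(\xi)$ is real and $\xi(\xi+m)g_m(\xi)\ge0$. On the other hand,
(\ref{e:dens}) gives, for $\xi+m\neq0$,
$$
g_m(\xi)=\xi(\xi+m)+\gamma(1-\gamma)m^2 .
$$
Letting $m\to\infty$ we get $\xi\gamma(1-\gamma)\ge0$. This holds for both
signs of $\xi$, so $\gamma$ is $0$ or $1$. The rescaling
$e_\xi\to\xi e_\xi$ turns $\gamma=1$ into $\gamma=0$. There are therefore
nonzero multiples $a'_n$ of the $a_n$ with
\begin{equation}\label{e:prime}
[L_m,a'_n]=-\frac n\ell\,a'_{n+\ell m}\quad\text{modulo constants.}
\end{equation}

By (\ref{e:g}), the ratio $(a'_{-n},a'_{-n})/n$ is constant on each residue
class of $n$, and we normalize it to $1$. The operators $(a'_{-n})^\dagger$
also satisfy (\ref{e:prime}), so they equal the $a'_n$ up to one phase for
each class. We remove these phases by multiplying each class by a suitable
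constant. The $a'_n$ are then canonical oscillators that differ from the $a_n$
only by phases, and we drop the primes.

Now $L_m-S_{\ell m}/\ell$ commutes with every oscillator modulo constants, so
it is linear. For $m\neq0$ this means
$$
L_m=(S_{\ell m}+\beta_ma_{\ell m})/\ell,\qquad \beta_{-m}=\bar\beta_m .
$$
Write $\beta_1=\mu+i\kappa\ell$. The relation $[L_2,L_{-1}]=3L_1$ gives
$\beta_{-1}+2\beta_2=3\beta_1$, that is, $\beta_2=\mu+2i\kappa\ell$. Hence
$L_{\pm1}$ and $L_{\pm2}$ coincide with (\ref{e:fair}). They generate the
whole algebra, so the representation is (\ref{e:fair}) and $(c,h)$ is given
by (\ref{e:ch}). This proves the two inequalities in (\ref{e:main}) and the
uniqueness statement.

It remains to prove that $Nk\to\infty$ is necessary. Since $L_{-1}$ is at
most quadratic, $[L_{-1},u_n]=f(n)u_{n+\ell}$ for some numbers $f(n)$. We
claim that, \emph{if $k$ is bounded, $f$ agrees with a polynomial for
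$n>d=d_{-1}$}.

At finite $N$, the state $[L^{(N)}_{-1},u_n]1$ equals $f(n)u_{n+\ell}$ plus a
combination of the $u_\lambda$ of level $n+\ell$ whose coefficients tend to
zero. Evaluate it at the point $e_1=(1,0,\dots,0)$. If $\lambda$ has $p$
parts, then $u_\lambda(e_1)/u_{n+\ell}(e_1)=(t/N)^{(p-1)/2}$, which is
bounded. Therefore
\begin{equation}\label{e:f}
f(n)=\lim_{N\to\infty}t^{r\ell/2}
\big(L_{-1}^{(N)}s_n-L_{-1}^{(N)}1\big)(e_1).
\end{equation}
By (\ref{e:dunkl}), a Dunkl operator lowers by at most one the order to which
a polynomial vanishes on the orbit $We_1$. So $(L^{(N)}_{-1}F)(e_1)$ is a
linear function of the Taylor coefficients of $F$ of order at most $d$ on that
orbit. For $F=s_n$ with $n>d$, these are the Taylor coefficients of a single
power $x_i^{rn}$ at $x_i=1$, or at $x_i=\pm1$ if $r=2$. They are polynomials
in $n$ of degree at most $d$. By (\ref{e:f}), $f$ is a pointwise limit of such
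polynomials, and so it is one of them.

Apply (\ref{e:g}) with $m=1$ and $v=u_n$, for which $(v,v)=\nu_n$. Using
(\ref{e:nu}) we obtain
\begin{gather}
|f(n)|^2\,(n+\ell)\,Q(n)=n\,g_1(n/\ell),\label{e:key}\\
Q(n)=\prod_{j=0}^{r\ell-1}\eta_{rn+j}.\nonumber
\end{gather}
Here $Q$ is a polynomial in $n$, because $k_0=0$ for $r=1$, while
$\chi_{rn+j}=\chi_j$ for $r=2$.

If $Nk$ does not tend to infinity, we can run the preceding argument on a
subsequence with $\theta>0$. Then $k\to0$ and $Q$ has degree $r\ell$. Since
$g_1(\xi)=\xi(\xi+1)$, Eq.~(\ref{e:key}) becomes the polynomial identity
$$
\ell^2|f(n)|^2Q(n)=n^2 .
$$
Comparing degrees gives $r\ell=2$, and $Q$ must be proportional to $n^2$. But
its factor $\eta_{rn+1}$ is not constant and does not vanish at $n=0$. This
contradiction completes the proof of (II).

For (III), note that the convergence of $L_{\pm1}$ to operators that are at
most quadratic used only the relation $[L_1,L_{-1}]=2L_0$. On $V$ this
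relation reads
\begin{equation}\label{e:sl2}
g_1(\xi)-g_1(\xi-1)=2\xi ,
\end{equation}
where $g_1(\xi-1)$ is replaced by zero if the weight $\xi-1$ is absent.

For $A_{N-1}$ the weight $1/\ell$ is absent. For $n>1$ and $n\equiv1$ mod
$\ell$, Eq.~(\ref{e:sl2}) then gives
$$
g_1(n/\ell)=(n-1)(n+\ell+1)/\ell^2 .
$$
The observable $L_{-1}^{(N)}$ also acts on all symmetric polynomials, where it
commutes with $u_1$. Since $\tilde u_m=u_m+O(\epsilon)$, its matrices converge
there too, and the proof that $f$ is a polynomial applies unchanged. Thus
(\ref{e:key}) yields
$$
\ell^2|f(n)|^2(n+\ell)Q(n)=n(n-1)(n+\ell+1)
$$
for infinitely many $n$, and hence identically. At $n=-\ell$ the left side
vanishes and the right side is $\ell(\ell+1)$, which is impossible.

For the other models, a convergent subsequence of central charges is covered
by (II). Positivity of $\|L_{-2}1\|^2$ excludes $c\to-\infty$. Suppose that
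$c\to+\infty$ along a subsequence, and put $T_m=c^{-1/2}L_m$ for $|m|=2,3$.
Now (\ref{e:rec}) bounds $\|T_mP_j\|$ by a multiple of $\sqrt{j+1}$ in the
limit. The argument (\ref{e:coh}) then shows that the limits $T_m$ are linear
in the oscillators. From (\ref{e:vir}),
$$
(T_{-m},T_{-m})=\frac{m^3-m}{12},\qquad [L_{-1},T_{-2}]=T_{-3},
$$
so (\ref{e:g}) gives $g_1(2)=4$. However, the weight $0$ is absent, and
(\ref{e:sl2}) gives $g_1(2)=2+4=6$. This proves (III).

Table~\ref{t:sum} compares these results with Ref.~\cite{cck}. For $\ell=1$
and $c>1$, the weight $h$ in (\ref{e:main}) is positive, so the Kac
determinant has no zeros and the Fock space is the irreducible Verma module.
The identification proposed for $B_N$, $C_N$ and $D_N$ therefore holds for
the operators exactly when $h\ge(c-1)/24$ and $Nk\to\infty$. A conformally
invariant ground state, $h=0$, forces $\ell=c=1$. Free bosons, $k=0$, have the
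same excitation spectrum as the interacting models but no conformal limit.

The thermodynamic relation $2\pi/\omega=cL$ of Ref.~\cite{cck}, between the
frequency and the circumference $L$ of the cylinder, can also be made precise.
Restoring $\omega$ in (\ref{e:def}) and writing $H-E_0=(2\pi/L)(L_0-h)$ gives
$2\pi/(r\omega)=\ell L$. The coefficient of $L$ is thus an integer, and it
equals the central charge only when $\kappa=0$.

As a last remark, the bound on the degree cannot be relaxed. Let $\Pi(H)$ be a
polynomial in $H$ that equals $1$ on the ground state and $0$ on the levels
$1,\dots,j$. For homogeneous states $F,G$ of level at most $j$, the observable
$F(x)\Pi(H)\bar G(D)$ has degree $O(j)$ and acts on the levels up to $j$ as
$|F\rangle\langle G|$. If the degrees may tend to infinity, however slowly,
sums of these observables reproduce every unitary Virasoro module with the
right character. The identifications of Ref.~\cite{cck} are valid in that
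weaker sense, which cannot distinguish between values of $c>1$.

In summary, we have classified the unitary Virasoro representations that
observables of bounded degree generate in the large $N$ limit of the CM
models, level by level. They are the oscillator representations
(\ref{e:fair}), and they arise precisely when $Nk\to\infty$ and the lowest
mode is present. The vacuum module with $c>1$ is never among them. We have not
treated weights $h$ that diverge with $N$.

\begin{table}[h]
\caption{\label{t:sum}Large $N$ limits for $\ell=1$. The second column lists
the limiting oscillator modes. The last column requires $Nk\to\infty$;
otherwise there is no conformal limit.}
\begin{ruledtabular}
\begin{tabular}{llll}
Model & Modes & Characters \cite{cck} & Observables\\ \hline
$A_{N-1}$ & $2,3,\dots$ & $c>1$, $h=0$ & none\\
$gl_N$ & $1,2,\dots$ & not treated & $c\ge1$, $h\ge\frac{c-1}{24}$\\
$B_N,C_N,D_N$ & $1,2,\dots$ & $c>1$, $h>0$ & $c\ge1$, $h\ge\frac{c-1}{24}$\\
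\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
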